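\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\br}{{\bf r}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bu}{{\bf u}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[A short proof of the weighted cogrowth formula]
{A short proof of the weighted cogrowth formula for free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a subgroup $G$ of the free group $F_n$ with variable edge lengths, the
weighted cogrowth formula of Jaerisch and Matsuzaki expresses the bottom of the
spectrum of a weighted Laplacian on $G\backslash\Cay(F_n)$ through the
Poincar\'e exponent of $G$. We derive this formula from one identity for the
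function $e^{-s\,d(\id,x)}$, the Cauchy--Schwarz inequality and a geometric
series. All subgroups and both cases of the formula are treated at once, without
Patterson--Sullivan theory and without prior knowledge of the spectrum of the
tree.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix $n\ge2$ and consider the free group $F_n$ on generators $a_1,\ldots,a_n$.
Its Cayley graph $\Cay(F_n)$ is the tree in which $x$ is joined to
$xa_i^{\pm1}$. A subgroup $G\subset F_n$ acts on this tree from the left, and
the vertices of the quotient form the set $G\backslash F_n$ of cosets $Gx$. The
size of $G$ can be measured geometrically, by its exponential growth rate
$\delta_G$ for the word length, or analytically, by the bottom $\lambda_0^G$ of
the spectrum of the Laplacian of the simple random walk on the quotient. The
classical link between the two is as follows.

\begin{theorem}[Grigorchuk's cogrowth formula \cite{Gri80,GdlH97}]\label{classical}
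With $h=\max\{\delta_G,\frac12\log(2n-1)\}$, we have
\[
\lambda_0^G=1-\frac{e^{h}+(2n-1)e^{-h}}{2n}.
\]
\end{theorem}

The value for $G=\{\id\}$ is due to Kesten \cite{Kes59}, and the counterpart for
hyperbolic manifolds is the theorem of Elstrodt, Patterson and Sullivan
\cite{Sul87}. Other proofs of Theorem \ref{classical} appear in
\cite{Coh82,Szw89,Nor92,Bar99,LP16,Pud24}; Puder \cite{Pud24} singles out
\cite[Theorem 6.10]{LP16} as probably the simplest.

Jaerisch and Matsuzaki \cite{JM20} extended the formula to variable edge
lengths. We keep their notation. Both $\mathcal R$ and $\mathcal P$ denote the
set of vectors in $(0,\infty)^n$ whose entries add up to $1/2$. For
$\br\in\mathcal R$, the edges labelled $a_i^{\pm1}$ receive the length
$-\log r_i$. Writing $|x|$ for the resulting distance from $\id$ to $x$, we
define the Poincar\'e exponents
\[
\delta_G(\br)=\limsup_{R\to\infty}\frac{\log\#\{g\in G\mid |g|\le R\}}{R},
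\qquad \delta(\br)=\delta_{F_n}(\br).
\]
Since $F_n$ grows exponentially, $0<\delta(\br)<\infty$. For $\bp\in\mathcal P$,
the formula
\[
(A_\bp f)(x)=\sum_{i=1}^n p_i\bigl(f(xa_i)+f(xa_i^{-1})\bigr)
\]
defines an operator on functions on $F_n$, and likewise on $G\backslash F_n$. It
is self-adjoint on $L^2(G\backslash F_n)$, taken with counting measure. We
denote its norm there by $\rho^G(\bp)$, and the bottom of the spectrum of the
Laplacian $\Delta_\bp=I-A_\bp$ by $\lambda_0^G(\bp)$. As
$|\langle A_\bp f,f\rangle|\le\langle A_\bp|f|,|f|\rangle$, we have
$\lambda_0^G(\bp)=1-\rho^G(\bp)$.

Lengths and weights are matched in the following way. For $s>0$, put
$H(\br,s)=(r_1^s,\ldots,r_n^s)$. For $\bu\in(0,1)^n$, let $\bp(\bu)\in\mathcal P$
and $\lambda(\bu)$ be the solution of
\[
\lambda=1-2\sum_{k=1}^n u_kp_k-(u_i^{-1}-u_i)p_i\qquad(i=1,\ldots,n).
\]
These equations force $(u_i^{-1}-u_i)p_i$ to be a number $\tau$ independent of
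$i$. Hence there is exactly one solution, namely
\begin{equation}\label{parameters}
p_i=\frac{\tau}{u_i^{-1}-u_i},\qquad
\lambda=1-\tau-2\sum_{k=1}^n u_kp_k,
\end{equation}
where $\tau>0$ is determined by $\sum_i p_i=1/2$. Finally, set
\[
\bp_*(\br,s)=\bp\circ H\bigl(\br,\max\{s,\delta(\br)/2\}\bigr).
\]
The purpose of this paper is to give a short proof of the main theorem of
\cite{JM20}.

\begin{theorem}[Weighted cogrowth formula]\label{main}
Every subgroup $G\subset F_n$ and every $\br\in\mathcal R$ satisfy
\[
\lambda_0^G\bigl(\bp_*(\br,\delta_G(\br))\bigr)=
\begin{cases}
\lambda\circ H(\br,\delta_G(\br)) & (\delta_G(\br)>\delta(\br)/2)\\
\lambda\circ H(\br,\delta(\br)/2) & (\delta_G(\br)\le\delta(\br)/2).
\end{cases}
\]
\end{theorem}

The proof in \cite{JM20}, which is the only one we know of, begins by computing
$\delta(\br)$ and the bottom of the spectrum on the tree. The first case is then
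settled for finitely generated groups by an $L^2$ estimate for the total mass of
a Patterson measure, and for other groups by exhaustion and weak limits of
conformal measures. The second case needs a further construction of conformal
measures.

None of these steps is required here. In Section 2 we check that
$w_s(x)=e^{-s|x|}$ satisfies $w_s=K_sw_s+c_s\one_{\id}$, where $K_s$ is a
multiple of $A_{\bp\circ H(\br,s)}$. In Section 3 we use this identity twice.
Summing it over $G$ bounds the norm of $K_s$ from above, and iterating it bounds
the norm from below. These two sections contain the whole proof and rely on no
result from the literature.

Several of the ideas are borrowed. The identity for $w_s$ is the computation
made in \cite{JM20} for Busemann functions, with a vertex in place of a boundary
point. It reflects the well-known product form of Green functions on trees
\cite{FS94,Woe00}, which also underlies weighted Ihara--Bass formulas
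\cite{Ana17,BC19}. The closest earlier argument is that of Northshield
\cite{Nor92} for equal weights, in which the explicit Green function of the
regular tree is summed over the fibres of the covering; see \cite{AZ20} for the
comparison of Green functions with Poincar\'e series on locally symmetric
spaces. Our upper bound is the Schur test, and absorbing a small exponential
weight into a spectral gap is a device familiar from \cite{CT73}. What we add is
the remainder estimate (\ref{remainder}) below. It identifies $w_s$ with a
Neumann series without computing a Green function or locating its singularity,
and it remains valid slightly below the threshold $\delta(\br)/2$. This is why
the two cases need not be separated, even for equal edge lengths.

In Section 4 we recover Theorem \ref{classical} and the following known results.
The first two are established in \cite{JM20} on the way to Theorem \ref{main},
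whereas here they follow from it. The formula for the norm in (2) goes back to
Akemann and Ostrand \cite{AO76}, and (3) is due to Jaerisch \cite{Jae14}.

\begin{corollary}\label{consequences}
\begin{enumerate}
\item For $\br\in\mathcal R$, the exponent $\delta(\br)$ is the only $s>0$ with
$\sum_i r_i^s/(1+r_i^s)=1/2$.
\item Each $\bp\in\mathcal P$ equals $\bp\circ H(\br,\delta(\br)/2)$ for exactly
one $\br\in\mathcal R$, and
\[
\rho^{\{\id\}}(\bp)=1-\lambda\circ H(\br,\delta(\br)/2)
=\min_{\tau>0}\Bigl\{\sum_{i=1}^n\sqrt{\tau^2+4p_i^2}-(n-1)\tau\Bigr\}.
\]
\item A normal subgroup $N\subset F_n$ satisfies $\delta_N(\br)=\delta(\br)$ if
and only if $F_n/N$ is amenable.
\end{enumerate}
\end{corollary}

\section{An identity for the Poincar\'e series}

In this section and the next, $G$ and $\br$ are fixed. For $s>0$, consider the
function $w_s(x)=e^{-s|x|}$ on $F_n$ and the Poincar\'e series
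$P_G(s)=\sum_{g\in G}w_s(g)$. The counting function
$N(R)=\#\{g\in G\mid|g|\le R\}$ satisfies
\[
N(R)e^{-sR}\le P_G(s)\le\sum_{m\ge0}N(m+1)e^{-sm},
\]
so $P_G(s)$ is finite for $s>\delta_G(\br)$ and infinite for $s<\delta_G(\br)$.

With $\bp$, $\lambda$ and $\tau$ given by (\ref{parameters}) for
$\bu=H(\br,s)$, we have $1-\lambda>0$, and we define
\[
K_s=\frac{A_\bp}{1-\lambda},\qquad c_s=\frac{\tau}{1-\lambda},\qquad
\kappa(s)=\frac{\rho^G(\bp)}{1-\lambda}.
\]
Thus $K_s$ is a symmetric matrix with non-negative entries, and $\kappa(s)$ is
its norm on $L^2(G\backslash F_n)$. The function $\kappa$ is continuous, because
$K_s$ is a linear combination of $2n$ fixed unitary operators with coefficients
continuous in $s$. We write $\one_x$ for the indicator function of a vertex $x$.

\begin{lemma}\label{identity}
For every $s>0$, we have $w_s=K_sw_s+c_s\one_{\id}$.
\end{lemma}

\begin{proof}
A step along an edge labelled $a_k^{\pm1}$ multiplies $w_s$ by $u_k$ if it leads
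away from $\id$, and by $u_k^{-1}$ otherwise. If the reduced word $x$ ends in
$a_i^{\pm1}$, the only step from $x$ towards $\id$ is the one deleting this
letter. Hence, by (\ref{parameters}),
\[
\frac{(A_\bp w_s)(x)}{w_s(x)}=2\sum_k u_kp_k+(u_i^{-1}-u_i)p_i=1-\lambda.
\]
At $x=\id$ there is no such step, and the ratio equals $1-\lambda-\tau$.
\end{proof}

To pass to the quotient, we associate with each function $f\ge0$ on $F_n$ its
sum over cosets,
\[
\overline f(Gx)=\sum_{g\in G}f(gx)\in[0,\infty].
\]
Let $\Vert\cdot\Vert$ denote the $L^2$ norm, possibly infinite, on either $F_n$
or $G\backslash F_n$. Then
\begin{equation}\label{cosets}
\overline{K_sf}=K_s\overline f\qquad\text{and}\qquad
\Vert f\Vert\le\Vert\overline f\Vert.
\end{equation}
Indeed, left and right multiplications commute, and a sum of squares of
non-negative numbers is at most the square of their sum. Since
$\overline{\one_x}$ is a unit vector, it follows that
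\begin{equation}\label{powers}
\Vert K_s^m\one_x\Vert\le\Vert\overline{K_s^m\one_x}\Vert\le\kappa(s)^m
\qquad(x\in F_n,\ m\ge0).
\end{equation}

\section{Proof of the weighted cogrowth formula}

Put $\sigma=\max\{\delta_G(\br),\delta(\br)/2\}>0$. Theorem \ref{main} amounts to
the equality $\kappa(\sigma)=1$, which we split into two inequalities.

\begin{theorem}\label{upper}
If $s>\delta_G(\br)$, then $\kappa(s)\le1$.
\end{theorem}

\begin{proof}
The positive function $\varphi=\overline{w_s}$ is finite, as
$\varphi(Gx)\le e^{s|x|}P_G(s)$ by the triangle inequality. Lemma \ref{identity}
and (\ref{cosets}) give $K_s\varphi\le\varphi$. For $f\in L^2(G\backslash F_n)$,
the Cauchy--Schwarz inequality yields the pointwise bound
\[
|K_sf|^2\le(K_s\varphi)\,K_s(|f|^2/\varphi)\le\varphi\,K_s(|f|^2/\varphi).
\]
Summing over $G\backslash F_n$ and using the symmetry of $K_s$, we obtain
\[
\Vert K_sf\Vert^2\le\sum(K_s\varphi)\,|f|^2/\varphi\le\Vert f\Vert^2.\qedhere
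\]
\end{proof}

\begin{theorem}\label{lower}
We have $\kappa(\sigma)\ge1$.
\end{theorem}

\begin{proof}
Suppose that $\kappa(\sigma)<1$, and let $\ell$ be the largest edge length. By
continuity, there is $\varepsilon\in(0,\sigma)$ such that $s=\sigma-\varepsilon$
satisfies $\kappa(s)e^{2\varepsilon\ell}<1$. Iteration of Lemma \ref{identity}
gives
\[
w_s=c_s\sum_{j=0}^{m-1}K_s^j\one_{\id}+K_s^mw_s\qquad(m\ge1).
\]

We claim that the last term tends to zero at each $x\in F_n$. The function
$K_s^m\one_x$ is supported on the set of $y$ with $|y|\le|x|+m\ell$, and on this
set $w_s\le e^{2\varepsilon(|x|+m\ell)}w_{\sigma+\varepsilon}$. Therefore, by
symmetry, the Cauchy--Schwarz inequality and (\ref{powers}),
\begin{equation}\label{remainder}
0\le(K_s^mw_s)(x)=\sum_{y\in F_n}(K_s^m\one_x)(y)\,w_s(y)
\le e^{2\varepsilon|x|}\bigl(\kappa(s)e^{2\varepsilon\ell}\bigr)^m
\Vert w_{\sigma+\varepsilon}\Vert.
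\end{equation}
Here $\Vert w_{\sigma+\varepsilon}\Vert^2=P_{F_n}(2\sigma+2\varepsilon)$ is
finite because $2\sigma\ge\delta(\br)$. This proves the claim.

Consequently $w_s=c_s\sum_{j\ge0}K_s^j\one_{\id}$ pointwise. All terms are
non-negative, so we may sum over cosets, and (\ref{powers}) shows that
\[
\Vert\overline{w_s}\Vert\le c_s\sum_{j\ge0}\kappa(s)^j<\infty.
\]
In particular, both $P_G(s)=\overline{w_s}(G)$ and
$P_{F_n}(2s)=\Vert w_s\Vert^2\le\Vert\overline{w_s}\Vert^2$ are finite. Thus
$s\ge\delta_G(\br)$ and $2s\ge\delta(\br)$, which contradicts $s<\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Letting $s$ decrease to $\sigma$ in Theorem \ref{upper} gives
$\kappa(\sigma)\le1$, so $\kappa(\sigma)=1$ by Theorem \ref{lower}. For the
weight $\bp=\bp\circ H(\br,\sigma)=\bp_*(\br,\delta_G(\br))$, this means that
\[
\lambda_0^G(\bp)=1-\rho^G(\bp)=\lambda\circ H(\br,\sigma).\qedhere
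\]
\end{proof}

\begin{remark}
The two cases of the formula correspond to the two ways in which
$\overline{w_s}$ fails to be square summable for $s<\sigma$: either its values
are infinite, or $w_s$ already has infinite norm on the tree. At no point do we
need to know whether a Poincar\'e series converges at its critical exponent.
\end{remark}

\section{Consequences of the formula}

Substituting $1=2\sum_kp_k$ in (\ref{parameters}), we find that
\begin{equation}\label{sign}
\lambda(\bu)=2\sum_k(1-u_k)p_k-\tau
=2\tau\Bigl(\sum_k\frac{u_k}{1+u_k}-\frac12\Bigr).
\end{equation}

\begin{proof}[Proof of Corollary \ref{consequences}]
(1) For $G=F_n$, the quotient has a single vertex and the Laplacian is zero.
Theorem \ref{main} gives $\lambda\circ H(\br,\delta(\br))=0$, which by
(\ref{sign}) is the stated equation. Its left-hand side is strictly decreasing
in $s$, so there is no other solution.

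(2) The map $H:\mathcal R\times(0,\infty)\to(0,1)^n$ is bijective, since
$\sum_iu_i^{1/s}$ increases strictly from $0$ to $n$ as $s$ runs through
$(0,\infty)$. By (\ref{parameters}), the solutions of $\bp(\bu)=\bp$ are
\[
u_i=\frac{\sqrt{\tau^2+4p_i^2}-\tau}{2p_i}\qquad(\tau>0),
\]
and they satisfy $1-\lambda(\bu)=\sum_i\sqrt{\tau^2+4p_i^2}-(n-1)\tau$. Write
$\bu=H(\br,s)$. Theorem \ref{upper} for $G=\{\id\}$ shows that
$\rho^{\{\id\}}(\bp)\le1-\lambda(\bu)$ for every $\tau$, and Theorem \ref{main}
gives equality when $s=\delta(\br)/2$. By (1), the latter condition reads
$\sum_iu_i^2/(1+u_i^2)=1/2$. It holds for exactly one $\tau$, because each $u_i$
decreases strictly from $1$ to $0$.

(3) By Kesten's theorem \cite{Kes59,Kes59a}, for any $\bp\in\mathcal P$ we have
$\lambda_0^N(\bp)=0$ if and only if $F_n/N$ is amenable. By Theorem \ref{main},
(\ref{sign}) and (1), the number $\lambda_0^N(\bp_*(\br,\delta_N(\br)))$ vanishes
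exactly when $\max\{\delta_N(\br),\delta(\br)/2\}=\delta(\br)$, that is, when
$\delta_N(\br)=\delta(\br)$.
\end{proof}

Finally, take $r_i=1/(2n)$ for all $i$. Every edge then has length $\log(2n)$,
so $\sigma=h/\log(2n)$ with $h$ as in Theorem \ref{classical}. At $s=\sigma$ we
get $u_i=e^{-h}$, $p_i=1/(2n)$ and $\tau=(e^h-e^{-h})/(2n)$, and Theorem
\ref{main} becomes Theorem \ref{classical}.

\end{document}
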